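\documentclass[oneside,12pt]{article}

\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.7cm]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\NS}{\mathcal{NS}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\euc}{\mathfrak{e}}
\newcommand{\Riem}{\mathcal{R}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Skew}{\operatorname{Skew}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\qperp}{q^\perp}
\newcommand{\e}{\varepsilon}
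\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of the energy scaling laws for non-Euclidean thin bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Maor and Shachar \cite{MS19} that relates the elastic energy of the $h$-neighborhood of a submanifold $\S\subset\M$, in any dimension and codimension, to the curvature of $\M$ along $\S$. The proof includes the criterion of Kupferman and Solomon \cite{KS14} for the scaling $h^2$. No $\Gamma$-limit is computed, and the only deep input is the Friesecke--James--M\"uller rigidity estimate on the unit ball. The energy of a small ball is bounded from below by testing against a polynomial stress field, which gives its $h^4$ asymptotics with a rate. A general thin body is then treated by averaging over the balls centered on $\S$.
\end{abstract}

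\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main results}

\subsection{Non-Euclidean elasticity}

In a body that has grown or swollen unevenly, the preferred distances between material points are given by a Riemannian metric that may have no realization in Euclidean space. Let $(\M,\g)$ be a smooth oriented Riemannian manifold of dimension $n\ge2$. The standard model assigns to a bounded domain $\Omega\subset\M$ and a map $u\in W^{1,2}(\Omega;\R^n)$ the energy
\[
E_\Omega[u]:=\fint_\Omega \dist^2\big(du,\SO(\g,\euc)\big)\,d\Vol .
\]
Here $\SO(\g,\euc)_p$ consists of the orientation-preserving linear isometries from $T_p\M$ to Euclidean space $(\R^n,\euc)$, the distance is the Frobenius distance, and $\fint$ is the average.

On a simply connected domain, $\inf E_\Omega$ vanishes exactly when the curvature tensor $\Riem$ of $\g$ does \cite{LP11}. Quantitative versions of this fact are available in asymptotic regimes: for nearly compatible metrics \cite{KM24}, and for the thin bodies considered here.

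\subsection{Thin elastic bodies}

Let $\S$ be a compact $k$-dimensional submanifold of the interior of $\M$, $0\le k\le n$, with Lipschitz (possibly empty) boundary. That is, $\S$ is the closure of a relatively compact Lipschitz open set $\S^\circ$ in a smooth embedded submanifold. With $\NS$ the normal bundle, the body of thickness $h$ around $\S$ is
\[
\S_h:=\{\exp_p(v)\;:\;p\in\S,\ v\in\NS_p,\ |v|\le h\}.
\]
The problem is to find the order of $\inf E_{\S_h}$ as $h\to0$.

\paragraph{General dimension and codimension}
Kupferman and Solomon \cite{KS14} computed the $\Gamma$-limit of $h^{-2}E_{\S_h}$. Maor and Shachar \cite{MS19} determined when its minimum is zero, showed that the energy then drops to $O(h^4)$, and bounded the $h^4$ coefficient from below by the curvature. We know of no other proof of these results in this generality.

\paragraph{Plates and shells}
For $n=3$, $k=2$, the order $h^2$ was studied in \cite{LP11,BLS16} and the order $h^4$ in \cite{LRR17,LL18}. Lewicka \cite{Lew18} derived the limit theories at all higher orders.

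\paragraph{Rods}
The scaling $h^4$ was predicted in \cite{AAESK12} and proved in \cite{MS19}. For tubes around geodesics, Kr\"omer and M\"uller \cite{KrM25} found the $\Gamma$-limit at this order, also for curved targets.

\paragraph{Small balls}
If $\S=\{p\}$, the body is the geodesic ball $B_h(p)$. The formal asymptotics of \cite{AKMMS16} were justified in \cite{MS19} and extended to curved targets in \cite{KrM21}, both times by $\Gamma$-convergence.

\subsection{Main results}

We reprove the two theorems stated in the introduction of \cite{MS19}. Let $B\subset\R^n$ be the unit ball. For an algebraic curvature tensor $\Riem$ on $\R^n$, set
\begin{equation}\label{eq:norm}
(e_\Riem)_{ij}(x):=\tfrac16\,\Riem_{aijb}\,x^ax^b,
\qquad
|\Riem|^2:=\inf_{f\in W^{1,2}(B;\R^n)}\fint_B|\Sym df-e_\Riem|^2\,dx,
\end{equation}
where $\Sym A=\frac12(A+A^T)$. Since $B$ is $\mathrm O(n)$-invariant, $|\Riem_p|$ does not depend on the orthonormal basis of $T_p\M$ used to compute it.

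The first theorem is \cite[Theorem~1.1]{MS19}, with a uniform rate added.

\begin{theorem}\label{thm:ball}
The infimum in \eqref{eq:norm} is attained, and $|\cdot|$ is a norm induced by an inner product. For every compact set $K$ in the interior of $\M$ there are $C,h_0>0$ such that
\[
\Big|\big(\inf E_{B_h(p)}\big)^{1/2}-h^2|\Riem_p|\Big|\le Ch^3
\qquad\text{for all } p\in K,\ 0<h<h_0 .
\]
In particular, $h^{-4}\inf E_{B_h(p)}\to|\Riem_p|^2$.
\end{theorem}

The second is the main theorem, \cite[Theorem~1.2]{MS19}; its first part is due to \cite{KS14}. We write $\II(X,N):=-(\nabla_XN)^\parallel$ for the second fundamental form of $\S$ in $\M$, where $X$ is tangent, $N$ is normal and $\parallel$ denotes the tangential part. The volume of the unit ball of $\R^m$ is $\omega_m$, with $\omega_0=1$.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item $\inf E_{\S_h}=O(h^2)$ if and only if $dF\oplus\qperp\in\SO(\g,\euc)$ a.e.\ for some $F\in W^{2,2}(\S;\R^n)$ and $\qperp\in W^{1,2}(\S;\NS^*\otimes\R^n)$.

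\item $\inf E_{\S_h}=o(h^2)$ if and only if there is such a pair that is smooth and satisfies $\nabla\qperp=-dF\circ\II$. In that case $\inf E_{\S_h}=O(h^4)$. Moreover, $dF\oplus\qperp$ carries $\II$ to the second fundamental form of the immersion $F$, and the fundamental forms of $\S$ satisfy the Euclidean Gauss--Codazzi--Ricci equations.

\item If $\inf E_{\S_h}=o(h^2)$, then the endomorphism $\Riem(X,Y)$ of $T\M|_\S$ vanishes for all $X,Y\in T\S$. For simply connected $\S$ the converse is true as well.

\item With $c:=\omega_n/(\omega_k\,\omega_{n-k})$,
\begin{equation}\label{eq:lower}
\inf E_{\S_h}\ge c\,h^4\fint_\S|\Riem|^2\,d\Vol+o(h^4).
\end{equation}
Hence $\inf E_{\S_h}=o(h^4)$ forces the whole tensor $\Riem$ to vanish on $\S$. If, in addition to this bound, $\S$ is simply connected and $\Riem$ is parallel along a foliation of curves emanating from $\S$, then for small $h$ the body $\S_h$ has an isometric immersion in $\R^n$, and $\inf E_{\S_h}=0$.
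\end{enumerate}
\end{theorem}

The unspecified universal constant of \cite{MS19} is the fraction of $\S_h$ filled by disjoint balls of radius $h$ centered on $\S$. As $h\to0$ this fraction cannot exceed the constant $c$ above, which equals $2/3$ for plates and rods in three dimensions.

\begin{corollary}\label{cor:rods}
If $\S$ is an arc, then $\inf E_{\S_h}=O(h^4)$, and $\inf E_{\S_h}=o(h^4)$ is possible only if $\Riem$ vanishes on $\S$.
\end{corollary}

The original proof rests on two $\Gamma$-convergence theorems: that of \cite{KS14}, and one for balls with moving centers. It also uses the solvability of the linear traction problem, the Saint-Venant lemma, and the Gauss--Codazzi--Ricci equations with the existence theorem of \cite{Ten71}. Three observations make all of these unnecessary.
\begin{itemize}
\item The minimizer in \eqref{eq:norm} is a cubic polynomial. Its stress is therefore bounded, and can be tested directly against an arbitrary configuration. This replaces the truncation and lower semicontinuity arguments.
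\item The best affine approximation of a configuration on $B_h(p)$, viewed as a function of $p\in\S$, already obeys the estimates needed for compactness. One application of Fubini's theorem gives both these estimates and \eqref{eq:lower}.
\item The condition in part 2 amounts to the existence of a parallel $q=dF\oplus\qperp$. Part 3 thus reduces to the flatness of the bundle $T\M|_\S$.
\end{itemize}
The $\Gamma$-convergence theorems also describe the minimizing configurations, and we do not reprove them.

Several ingredients are borrowed. Applying rigidity at scale $h$ and then smoothing goes back to \cite{FJM02,FJM06}, and was adapted to metrics in \cite{LP11,KS14}. Lemma~\ref{lem:rigidity} is the rigidity step of \cite{MS19}, and the test map in Lemma~\ref{lem:upper} is that of \cite{KS14}. Maor and Shachar remark that cubic corrections lower the energy of a ball, and the equation $\nabla q=0$ appears, in coordinates, in their proof of smoothness. Lemma~\ref{lem:parallel} is the classical moving-frame argument. Testing against equilibrated stresses is the complementary energy principle of linear elasticity; see \cite{Tob19,KM24} for related uses of duality and orthogonal projection. The fact that the symmetric part of a small rotation is of second order is used as in \cite{FJM06}. Finally, Lemma~\ref{lem:stress} is a traction-free analogue of Eshelby's polynomial property of ellipsoids (see \cite{Liu13}), proved by the device familiar from the Dirichlet problem with polynomial data in a ball.

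\paragraph{Open questions}
We do not identify the limit of $h^{-4}\inf E_{\S_h}$ for general $\S$, a problem posed in \cite{MS19}. It would be interesting to know whether stress fields adapted to the tube, rather than to the balls inside it, give the sharp lower bound.

\paragraph{Structure of this paper}
Section~\ref{sec:ball} treats balls and proves Theorem~\ref{thm:ball}. Section~\ref{sec:thin} first derives Theorem~\ref{thm:main} from a few lemmas, and then proves them.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The elastic energy of shrinking balls}\label{sec:ball}

We use the following conventions.
\begin{itemize}
\item The point $p$ ranges over a compact set $K$, and $h$ is small. Constants, including those in $O(\cdot)$, depend only on $(\M,\g)$ and $K$.
\item $\ip{\cdot,\cdot}$ and $\|\cdot\|$ are the inner product and norm of $L^2(B)$, normalized by volume.
\item A positive orthonormal basis identifies $T_p\M$ with $\R^n$ and defines normal coordinates. With the sign convention of \cite{MS19}, the metric in these coordinates is $\g(x)=\id+2e_{\Riem_p}(x)+O(|x|^3)$. Hence
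\begin{equation}\label{eq:G}
G(x):=\sqrt{\g(hx)}=\id+h^2e_{\Riem_p}(x)+O(h^3),\qquad x\in B.
\end{equation}
\item The \emph{rescaling} of $u\in W^{1,2}(B_h(p);\R^n)$ is $w(x):=h^{-1}u(\exp_p(hx))$, $x\in B$. At the point with coordinates $hx$, the matrix of $du$ is $dw(x)$ and the set $\SO(\g,\euc)$ is $\SO(n)G(x)$. Norms and volumes are Euclidean up to factors $1+O(h^2)$, so
\begin{equation}\label{eq:rescaled}
E_{B_h(p)}[u]^{1/2}=(1+O(h^2))\,\big\|\dist\big(dw,\SO(n)G\big)\big\| .
\end{equation}
\end{itemize}

\subsection{The residual stress is a polynomial}

\begin{lemma}\label{lem:stress}
There is a polynomial map $f_\Riem:\R^n\to\R^n$ of degree at most $3$, depending linearly on $\Riem$, such that $\sigma_\Riem:=e_\Riem-\Sym df_\Riem$ satisfies
\begin{equation}\label{eq:equilibrium}
\ip{\sigma_\Riem,d\varphi}=0\qquad\text{for all }\varphi\in W^{1,2}(B;\R^n).
\end{equation}
The map $f_\Riem$ attains the infimum in \eqref{eq:norm}, and $|\Riem|^2=\|\sigma_\Riem\|^2=\ip{\sigma_\Riem,e_\Riem}$. Moreover, $\sigma_\Riem=0$ only if $\Riem=0$.
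\end{lemma}

\begin{proof}
Let $P$ be the space of polynomial maps $\R^n\to\R^n$ of degree at most $3$. Choose $f_\Riem\in P$, linearly in $\Riem$, so that $\Sym df_\Riem$ is the orthogonal projection of $e_\Riem$ onto the finite-dimensional space $\{\Sym d\varphi:\varphi\in P\}$. Then $\sigma=\sigma_\Riem$ is a symmetric matrix field of degree at most $2$, and
\[
\int_B\sigma:d\varphi=\int_{\partial B}(\sigma x)\cdot\varphi-\int_B(\Div\sigma)\cdot\varphi
\]
vanishes for all $\varphi\in P$. The choice $\varphi=(1-|x|^2)\Div\sigma\in P$ gives $\Div\sigma=0$. The choice $\varphi=\sigma x\in P$ then gives $\sigma x=0$ on $\partial B$. So the right-hand side vanishes for every $\varphi\in W^{1,2}$, which is \eqref{eq:equilibrium}. Minimality and the formulas for $|\Riem|^2$ follow by orthogonality.

Suppose that $\sigma=0$. Then $e_\Riem=\Sym df$, where $f$ is the homogeneous cubic part of $f_\Riem$. Put $\psi:=x\cdot f$, which is homogeneous of degree $4$. The antisymmetry of $\Riem$ and Euler's identity give
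\[
0=2e_\Riem(x)x=(df)x+(df)^Tx=3f+(\nabla\psi-f)=2f+\nabla\psi .
\]
Taking the scalar product with $x$ yields $6\psi=0$. Hence $f=0$ and $e_\Riem=0$. Thus all sectional curvatures of $\Riem$ vanish, and $\Riem=0$.
\end{proof}

\subsection{Rigidity}

The rigidity theorem of Friesecke, James and M\"uller \cite[Theorem~3.1]{FJM02}, for the unit ball, states that for every $w\in W^{1,2}(B;\R^n)$ there is $Q\in\SO(n)$ with
\begin{equation}\label{eq:FJM}
\|dw-Q\|\le C(n)\,\|\dist(dw,\SO(n))\| .
\end{equation}

\begin{lemma}\label{lem:rigidity}
For every $u\in W^{1,2}(B_h(p);\R^n)$, with rescaling $w$, there is $Q\in\SO(n)$ such that
\[
\|dw-Q\|\le C\big(E_{B_h(p)}[u]^{1/2}+h^2\big).
\]
\end{lemma}

\begin{proof}
We have $\dist(dw,\SO(n))\le\dist(dw,\SO(n)G)+|G-\id|$. Apply \eqref{eq:G}, \eqref{eq:rescaled} and \eqref{eq:FJM}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ball} (energy of a ball)}

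By Lemma~\ref{lem:stress}, $\Riem\mapsto\sigma_\Riem$ is linear and injective, so $|\Riem|=\|\sigma_\Riem\|$ is an inner-product norm. Write $e,f,\sigma$ for the fields associated with $\Riem_p$. They are polynomials whose coefficients are bounded uniformly in $p\in K$.

\emph{Upper bound.} Take $w=x+h^2f$, and let $A:=\exp(h^2\Skew df)\in\SO(n)$, where $\Skew df=df-\Sym df$. By \eqref{eq:G},
\[
dw-AG=h^2(df-\Skew df-e)+O(h^3)=-h^2\sigma+O(h^3).
\]
By \eqref{eq:rescaled}, the corresponding map $u$ has $E_{B_h(p)}[u]^{1/2}\le h^2|\Riem_p|+Ch^3$.

\emph{Lower bound.} We show that $E_{B_h(p)}[u]^{1/2}\ge h^2|\Riem_p|-Ch^3$ for every $u$. We may assume that $\sigma\neq0$ and $E_{B_h(p)}[u]^{1/2}\le h^2|\Riem_p|$, since otherwise this is clear. Choose a measurable $A:B\to\SO(n)$ with $|dw-AG|=\dist(dw,\SO(n)G)$. Then $\delta:=\|dw-AG\|\le Ch^2$ by \eqref{eq:rescaled}. By Lemma~\ref{lem:rigidity} we may assume, after composing $u$ with a rotation, that $\|dw-\id\|\le Ch^2$. Therefore $\|A-\id\|\le Ch^2$, and \eqref{eq:G} gives
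\[
AG=\id+h^2e+(A-\id)+r,\qquad \|r\|\le Ch^3 .
\]
Both $dw$ and $\id$ are gradients, so by \eqref{eq:equilibrium} they are orthogonal to $\sigma$. Hence
\[
\|\sigma\|\,\delta\ \ge\ \ip{\sigma,AG-dw}\ =\ h^2\|\sigma\|^2+\ip{\sigma,A-\id}+\ip{\sigma,r}.
\]
Since $A$ is orthogonal, $\Sym(A-\id)=-\frac12(A-\id)^T(A-\id)$. Since $\sigma$ is symmetric, this implies
\[
|\ip{\sigma,A-\id}|\le\tfrac12\|\sigma\|_{L^\infty(B)}\|A-\id\|^2\le Ch^4\|\sigma\|,
\]
where we used that all norms on polynomials of degree at most $2$ are equivalent. Dividing by $\|\sigma\|=|\Riem_p|$ gives $\delta\ge h^2|\Riem_p|-Ch^3$, and \eqref{eq:rescaled} completes the proof. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Energy scaling for thin bodies}\label{sec:thin}

From now on $K=\S$, and constants depend only on $(\M,\g)$ and $\S$. We need some further notation.
\begin{itemize}
\item For small $h$, the exponential map identifies $\S_h$ with a disc bundle over $\S$. In particular, $\S_h$ has Lipschitz boundary and retracts by deformation onto $\S$. We use the following standard facts on Lipschitz domains. Smooth maps are dense in $W^{1,2}$. A map with bounded gradient is Lipschitz. A map with bounded derivatives of all orders is smooth up to the boundary. The interior is homotopy equivalent to the closure.

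\item For a section $q$ of $T^*\M|_\S\otimes\R^n$, its covariant derivative in a direction $X\in T\S$ is $(\nabla_Xq)(Y)=X(qY)-q(\nabla_XY)$. The derivative $\nabla\qperp$ is defined in the same way, using the normal connection $\nabla^\perp$.

\item We call $(F,q)$ an \emph{admissible pair} if $F\in W^{2,2}(\S;\R^n)$, $q$ is a $W^{1,2}$ section with $q\in\SO(\g,\euc)$ a.e., and $dF=q|_{T\S}$. With $\qperp:=q|_{\NS}$, these are the pairs in part 1 of Theorem~\ref{thm:main}.

\item For an admissible pair, let $\kappa:=\nabla\qperp+dF\circ\II\in L^2$. A normal field $N$ satisfies $\nabla_XN=\nabla^\perp_XN-\II(X,N)$, so
\begin{equation}\label{eq:kappa}
\kappa(X,N)=(\nabla_Xq)(N).
\end{equation}
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Part 1.} An admissible pair gives $\inf E_{\S_h}=O(h^2)$ by Lemma~\ref{lem:upper}. Conversely, this bound produces an admissible pair by Lemma~\ref{lem:compact}.

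\emph{Part 2.} The following statements are equivalent:
\begin{enumerate}
\item[(a)] $\inf E_{\S_h}=o(h^2)$;
\item[(b)] there is an admissible pair with $\nabla q=0$;
\item[(c)] there is a smooth admissible pair with $\kappa=0$;
\item[(d)] $\inf E_{\S_h}=O(h^4)$.
\end{enumerate}
Indeed, (a)$\Rightarrow$(b) is Lemma~\ref{lem:compact} with $L=0$, and (b)$\Rightarrow$(c) follows from Lemma~\ref{lem:parallel} and \eqref{eq:kappa}. The implication (c)$\Rightarrow$(d) is Lemma~\ref{lem:upper}, and (d)$\Rightarrow$(a) is trivial.

For a pair as in (c) and a normal field $N$, the field $\qperp N$ is normal to the isometric immersion $F$, and $\kappa=0$ reads
\[
X(\qperp N)=-dF(\II(X,N))+\qperp(\nabla^\perp_XN).
\]
The tangential and normal parts of this identity say that $q$ carries $\II$ and $\nabla^\perp$ to the second fundamental form and the normal connection of $F$. These satisfy the Euclidean Gauss--Codazzi--Ricci equations, as they do for any immersion in $\R^n$.

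\emph{Part 3.} Combine (a)$\Leftrightarrow$(b) with Lemma~\ref{lem:parallel}.

\emph{Part 4.} The bound \eqref{eq:lower} is proved in Section~\ref{sec:h4}. As $|\cdot|$ is a norm and $\Riem$ is continuous, $\inf E_{\S_h}=o(h^4)$ implies that $\Riem=0$ on $\S$. Under the additional hypotheses, each point of $\S_h$, for small $h$, is joined to $\S$ by a curve along which $\Riem$ is parallel. So $\S_h$ is flat, and it is also simply connected. Lemma~\ref{lem:parallel}, applied to the $n$-dimensional submanifold $\S_h$ in place of $\S$, gives a smooth $F:\S_h\to\R^n$ with $dF\in\SO(\g,\euc)$. This is an isometric immersion of zero energy.
\end{proof}

Corollary~\ref{cor:rods} follows, because an arc is simply connected and $\Riem(X,X)=0$.

\begin{remark}
The corollary does not extend to all closed curves. If $\S$ is a closed geodesic with unit tangent $T$, then (b) would make $dF(T)$ a constant unit vector, and the curve $F$ could not close up.
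\end{remark}

\subsection{Balls centered on the mid-surface}

The first lemma is the only computation with the exponential map that we need.

\begin{lemma}\label{lem:exp}
Let $p(t)$ be a curve in $\S$, and let $v(t)\in T_{p(t)}\M$ with $|v(0)|\le h$. Put $X=\dot p(0)$ and $V=\frac{Dv}{dt}(0)$. In normal coordinates centered at $p(0)$,
\[
\frac{d}{dt}\Big|_{t=0}\exp_{p(t)}v(t)=X+V+O(h^2|X|).
\]
\end{lemma}

\begin{proof}
In these coordinates let $\Phi(y,z):=\exp_y(z)-y-z$. For every $y$, the smooth map $\Phi$ and its first $z$-derivatives vanish at $z=0$, so $\partial_y\Phi=O(|z|^2)$. Also $\Phi(0,z)\equiv0$, so $\partial_z\Phi(0,z)=0$. Finally, $\dot v(0)=V$ because the Christoffel symbols vanish at the origin. The chain rule gives the claim, and the constant is uniform because $\S$ is compact.
\end{proof}

Let $U_h:=\{p\in\S:\dist(p,\partial\S)>2h\}$, with $U_h=\S$ if there is no boundary. These sets increase to $\S^\circ$ as $h\to0$.

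\begin{lemma}\label{lem:fubini}
If $p\in U_h$, then $B_h(p)\subset\S_h$. Moreover, uniformly in $u\in W^{1,2}(\S_h;\R^n)$,
\[
\frac1{\Vol(\S)}\int_{U_h}E_{B_h(p)}[u]\,d\Vol(p)\le\big(c^{-1}+o(1)\big)\,E_{\S_h}[u].
\]
\end{lemma}

\begin{proof}
Let $y\in B_h(p)$. A point of $\S$ nearest to $y$ lies within $2h$ of $p$, hence in $\S^\circ$. The shortest geodesic from that point to $y$ is therefore normal to $\S$, and $y\in\S_h$.

Uniformly in $p\in\S$ and $y\in\S_h$, and up to factors $1+o(1)$,
\[
\Vol(B_h(p))=\omega_nh^n,\qquad
\Vol(\S_h)=\omega_{n-k}h^{n-k}\Vol(\S),\qquad
\Vol(\S\cap B_h(y))\le\omega_kh^k .
\]
The last bound holds because, in normal coordinates at $y$, the set $\S\cap B_h(y)$ is a graph of slope $O(h)$ over part of a $k$-dimensional disc of radius $h$. With $W:=\dist^2(du,\SO(\g,\euc))$, Fubini's theorem gives
\begin{align*}
\int_{U_h}E_{B_h(p)}[u]\,d\Vol(p)
&\le\frac{1+o(1)}{\omega_nh^n}\int_{\S_h}W(y)\,\Vol(\S\cap B_h(y))\,d\Vol(y)\\
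&\le(1+o(1))\,\frac{\omega_k\,\omega_{n-k}}{\omega_n}\,\Vol(\S)\,E_{\S_h}[u].\qedhere
\end{align*}
\end{proof}

\subsection{The scalings $O(h^2)$ and $o(h^2)$}

\begin{lemma}[Upper bound]\label{lem:upper}
For every admissible pair,
\[
\inf E_{\S_h}\le C\Big(h^2\int_\S|\kappa|^2\,d\Vol+h^4\Big).
\]
\end{lemma}

\begin{proof}
Define $u\in W^{1,2}(\S_h;\R^n)$ by $u(\exp_pv):=F(p)+q_p(v)$. We compute $du$ at $\exp_pv$ in normal coordinates centered at $p$. The computation uses only the product and chain rules, so it is valid almost everywhere.

Consider a curve $(p(t),v(t))$ in $\NS$ through $(p,v)$. Let $X=\dot p(0)$, and let $\eta$ be the normal covariant derivative of $v(t)$ at $t=0$. Set
\[
Y:=X+\frac{Dv}{dt}(0)=X-\II(X,v)+\eta .
\]
For small $h$, the map $(X,\eta)\mapsto Y$ is an isomorphism onto $T_p\M$, and $|X|\le2|Y|$. By Lemma~\ref{lem:exp}, the curve $\exp_{p(t)}v(t)$ has velocity $Y+O(h^2|Y|)$. By \eqref{eq:kappa}, the derivative of $u$ along it is
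\[
dF(X)+q\Big(\frac{Dv}{dt}\Big)+(\nabla_Xq)(v)=q_p(Y)+\kappa(X,v).
\]
Consequently $du=q_p+O(h|\kappa(p)|+h^2)$. In our coordinates $q_p\in\SO(n)$ and $\g=\id+O(h^2)$, so
\[
\dist(du,\SO(\g,\euc))\le C\big(h|\kappa(p)|+h^2\big).
\]
Square and average over $\S_h$, whose volume measure is uniformly comparable to the product of the measures on $\S$ and on the normal discs.
\end{proof}

\begin{lemma}[Compactness]\label{lem:compact}
If $L:=\liminf_{h\to0}h^{-2}\inf E_{\S_h}$ is finite, then there is an admissible pair with $\int_\S|\nabla q|^2\,d\Vol\le CL$.
\end{lemma}

\begin{proof}
Along a sequence $h\to0$, choose smooth maps $u_h$ with $h^{-2}E_{\S_h}[u_h]\to L$. For $p\in U_h$, let $w_p(x):=h^{-1}u_h(\exp_p(hx))$ on the unit ball $B\subset T_p\M$. Define smooth $F_h$ and $q_h$ on $U_h$ by
\[
F_h(p):=h\fint_Bw_p\,dx,\qquad
q_h(p)(Y):=(n+2)\fint_B(x\cdot Y)\,w_p(x)\,dx\quad(Y\in T_p\M).
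\]
Put $\e(p):=E_{B_h(p)}[u_h]^{1/2}+h^2$. Fix $p$, and let $Q\in\SO(\g,\euc)_p$ be given by Lemma~\ref{lem:rigidity}, so that $\|dw_p-Q\|\le C\e(p)$.

Since $\fint_Bx^i=0$ and $\fint_Bx^ix^j=\delta^{ij}/(n+2)$, the formula for $q_h$ returns the linear part of an affine map. The Poincar\'e inequality, applied to $w_p-Qx$, therefore gives
\begin{equation}\label{eq:qQ}
|q_h(p)-Q|\le C\e(p).
\end{equation}

Now move $p$ along a curve in $\S$ with initial velocity $X$, and let $x$ and $Y$ move by parallel transport in $\M$. This preserves $B$, the measure $dx$ and the product $x\cdot Y$. By Lemma~\ref{lem:exp} with $V=0$,
\[
h\,\frac{d}{dt}\Big|_{t=0}w_{p(t)}(x(t))=dw_p(x)\big(X+O(h^2|X|)\big)=QX+\rho(x),
\qquad\|\rho\|\le C\e(p)|X| .
\]
Differentiate under the integrals. The constant $QX$ drops out of the second one, and we get
\[
dF_h(X)=QX+\fint_B\rho\,dx,\qquad
h\,(\nabla_Xq_h)(Y)=(n+2)\fint_B(x\cdot Y)\,\rho\,dx .
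\]
Together with \eqref{eq:qQ}, this shows that
\[
\dist(q_h,\SO(\g,\euc))+\big|dF_h-q_h|_{T\S}\big|+h|\nabla q_h|\le C\e\qquad\text{on }U_h .
\]
On the other hand, Lemma~\ref{lem:fubini} gives $\int_{U_h}\e^2\le Ch^2(L+o(1))$.

It follows that $q_h$ is bounded in $W^{1,2}_{\rm loc}(\S^\circ)$. A subsequence converges, weakly there and strongly in $L^2_{\rm loc}$, to some $q$ with $q\in\SO(\g,\euc)$ a.e. The bound $\int|\nabla q|^2\le CL$ holds on each compact subset of $\S^\circ$ with the same constant, hence on $\S$. Furthermore, $dF_h\to q|_{T\S}$ in $L^2_{\rm loc}$. By the Poincar\'e inequality, after subtracting a constant on each component, $F_h$ converges in $W^{1,2}_{\rm loc}(\S^\circ)$ to a map $F$ with $dF=q|_{T\S}$. As $q$ is bounded, $q\in W^{1,2}(\S)$ and $F$ is Lipschitz. Thus $F\in W^{2,2}(\S;\R^n)$.
\end{proof}

\begin{lemma}[Parallel pairs]\label{lem:parallel}
An admissible pair with $\nabla q=0$ is smooth. If such a pair exists, then $\Riem(X,Y)=0$ for all $X,Y\in T\S$. Conversely, if this curvature condition holds and $\S$ is simply connected, then such a pair exists.
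\end{lemma}

\begin{proof}
In a local trivialization, $\nabla q=0$ reads $\partial_iq=q\,\Gamma_i$ with smooth matrices $\Gamma_i$. Since $q$ is bounded, all its derivatives are bounded, by induction. Hence $q$ and $F$ are smooth up to the boundary. For tangent fields $X,Y$ and a section $Z$ of $T\M|_\S$ we have $q(\nabla_XZ)=X(qZ)$, and so
\[
q\big(\nabla_X\nabla_YZ-\nabla_Y\nabla_XZ-\nabla_{[X,Y]}Z\big)=\big(XY-YX-[X,Y]\big)(qZ)=0 .
\]
As $q$ is invertible, $\Riem(X,Y)=0$.

Conversely, the curvature condition says that the connection on $T\M|_\S$ is flat. If $\S$ is simply connected, parallel transport in this bundle over $\S^\circ$ does not depend on the path. Transporting one element of $\SO(\g,\euc)$ gives a parallel section $q$ of $\SO(\g,\euc)$. The $\R^n$-valued one-form $\theta:=q|_{T\S}$ is closed, because $\nabla$ is torsion free:
\[
d\theta(X,Y)=X(qY)-Y(qX)-q[X,Y]=q\big(\nabla_XY-\nabla_YX-[X,Y]\big)=0 .
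\]
Thus $\theta=dF$ for some Lipschitz map $F$, and $(F,q)$ is admissible.
\end{proof}

\subsection{The lower bound of order $h^4$}\label{sec:h4}

It remains to prove \eqref{eq:lower}. By Theorem~\ref{thm:ball}, every $u\in W^{1,2}(\S_h;\R^n)$ satisfies $E_{B_h(p)}[u]\ge h^4|\Riem_p|^2-Ch^5$ for all $p\in U_h$. Inserting this in Lemma~\ref{lem:fubini} and taking the infimum over $u$, we obtain
\[
\big(c^{-1}+o(1)\big)\inf E_{\S_h}\ \ge\ \frac{h^4}{\Vol(\S)}\int_{U_h}|\Riem|^2\,d\Vol-Ch^5 .
\]
The sets $U_h$ increase to $\S^\circ$, which has full measure in $\S$, and \eqref{eq:lower} follows. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
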